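\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On the Triharmonic Lane-Emden Equation:\\ a Linear Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Luo, Wei and Zou which classifies the stable and the finite Morse index solutions of
\[
(-\Delta)^3u=|u|^{p-1}u\quad\hbox{in }\R^n
\]
below the Joseph-Lundgren exponent. The monotonicity formula, the blow-down analysis and the study of homogeneous solutions are all replaced by one weighted linear inequality. The proof applies without change to $(-\Delta)^m$, for every integer $m\ge1$ and in every dimension.
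\end{abstract}

\section{Introduction and Main results}

This paper is concerned with the classification of finite Morse index solutions of the triharmonic Lane-Emden equation, that is, the case $m=3$ of
\begin{equation}\label{LE}
(-\Delta)^mu=|u|^{p-1}u\quad\hbox{in }\R^n,\qquad p>1.
\end{equation}
Solutions are of class $C^{2m}(\R^n)$, and nothing is assumed on their sign, symmetry or growth. The value of the integer $m\geq1$ plays no role in our argument, so we leave it free.

For the second order equation, Gidas and Spruck \cite{GS} excluded positive solutions below the Sobolev exponent. Farina \cite{F} showed that for stable and finite Morse index solutions the threshold is a larger one, the exponent of Joseph and Lundgren \cite{JL}. He tested the equation with powers of $u$, a device which is tied to second order operators.

The biharmonic equation was settled by D\'avila-Dupaigne-Wang-Wei \cite{DDWW}, after partial results such as Wei-Ye \cite{WY}. Their proof has three parts: a monotonicity formula, a blow-down analysis, and a nonexistence theorem for stable homogeneous solutions. The same plan was carried out for nonlocal equations by D\'avila-Dupaigne-Wei \cite{DDW} and Fazly-Wei \cite{FW}.

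The triharmonic classification was obtained along these lines by Luo-Wei-Zou \cite{LWZ}; see also Harrabi-Rahal \cite{HR}, and Harrabi-Zaidi \cite{HZ} for the H\'enon equation. Here both the monotonicity formula and the exclusion of homogeneous solutions take long computations, which in \cite{LWZ} are split into several ranges of dimensions. In a later paper, Luo-Wei-Zou \cite{LWZ2} developed the method for general $m$. They cover all dimensions for $m=3,4$, and large dimensions for $m\ge5$.

We take another route, and regard \eqref{LE} as a linear equation with potential $|u|^{p-1}$. Two exponents enter the statements. If $n\le 2m$, we set $p_S=p_c(n)=\infty$. If $n>2m$, the Sobolev exponent is $p_S=\frac{n+2m}{n-2m}$, and we put
\[
a_j:=\frac{n-2m}{2}+2j\quad(0\le j<m),\qquad G(y):=\prod_{j=0}^{m-1}\big((a_j+1)^2-y^2\big).
\]
The even function $G$ decreases strictly to $0$ on $[0,a_0+1]$, and $G(1)>\prod a_j^2$. Hence there is exactly one $d=d(n)\in(1,a_0+1)$ with
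\begin{equation}\label{defd}
G(d)=\prod_{j=0}^{m-1}a_j^2 .
\end{equation}
The Joseph-Lundgren exponent, which is larger than $p_S$, is
\begin{equation}\label{pc}
p_c(n):=\begin{cases}
\infty&\hbox{if }a_0\le 1+d,\\[1mm]
1+\dfrac{2m}{a_0-1-d}&\hbox{if }a_0>1+d.
\end{cases}
\end{equation}

\begin{remark}
For $m=1$ one has $d=\sqrt{n-1}$, and \eqref{pc} is the exponent of \cite{JL}. For $m=3$ one has $p_c(n)=\infty$ if $n\le14$ and $p_c(n)=\frac{n+4-2d(n)}{n-8-2d(n)}$ if $n\ge15$. We check this in the appendix, together with the fact that $d(n)$ is the number given by radicals in \cite{LWZ}. The proofs use only \eqref{defd}.
\end{remark}

Let $\nabla^jf$ be the tensor of all $n^j$ partial derivatives of order $j$, and write
\[
\|f\|^2:=\int|\nabla^mf|^2 .
\]
Integrals are over $\R^n$ unless a domain is shown. For $\varphi\in C_c^\infty(\R^n)$ we have $\|\varphi\|^2=\int\varphi(-\Delta)^m\varphi$, which equals $\int|\nabla\Delta\varphi|^2$ when $m=3$.

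\begin{definition}
A solution $u$ of \eqref{LE} is stable in an open set $\Omega$ if
\begin{equation}\label{stab}
p\int|u|^{p-1}\varphi^2\le\|\varphi\|^2\quad\hbox{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
It is called stable if this holds with $\Omega=\R^n$.
\end{definition}

\begin{definition}
The Morse index of $u$ is the supremum of the dimensions of those subspaces of $C_c^\infty(\R^n)$ in which every $\varphi\neq0$ violates the inequality in \eqref{stab}.
\end{definition}

By mollification, \eqref{stab} extends to $C_c^m(\Omega)$. Allowing all test functions in $H^m$, as \cite{LWZ} does, gives hypotheses which imply ours. A solution of finite Morse index is stable outside some ball, since otherwise infinitely many functions with disjoint supports would violate \eqref{stab}.

For $m=3$, the next two statements are Theorems 1.1 and 1.2 of \cite{LWZ}.

\begin{theorem}\label{T1}
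For $1<p<p_c(n)$, the only stable solution of \eqref{LE} is $u\equiv0$.
\end{theorem}

\begin{theorem}\label{T2}
Let $u$ be a solution of \eqref{LE} which has finite Morse index or, more generally, is stable outside a compact set.
\begin{itemize}
\item[(1)] If $1<p<p_S$, then $u\equiv0$.
\item[(2)] If $p_S<p<p_c(n)$, then $u\equiv0$.
\item[(3)] If $p=p_S$, then $\int|\nabla^mu|^2=\int|u|^{p+1}<\infty$. When $m=3$, this number also equals $\int|\nabla\Delta u|^2$.
\end{itemize}
\end{theorem}

\begin{remark}
For $m\ge5$ these theorems remove the restriction on the dimension in \cite{LWZ2}. To the best of our knowledge, this is new.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The energy estimate of Section 4 is the usual one, see \cite{WY,DDWW,LWZ}, and the Pohozaev identity of Section 5 is classical \cite{PS}; we include proofs of both. The Mellin transform and spherical harmonics are the standard tools for power weights \cite{K} and for sharp Hardy-Rellich constants \cite{H,Y}. Conjugating a linear equation by a weight is the idea of Agmon's estimates \cite{A}. The plan of avoiding monotonicity formulas by proving that supercritical solutions have finite energy appears in the work of Le \cite{L} on the $p$-Laplacian. There it rests on Farina's estimates and the comparison principle, which are not available here. Our contribution is Theorem \ref{Tlin}, and the observation that it reaches exactly $p_c(n)$.
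\end{remark}

Both theorems will follow from the linear result stated in the next section.

\section{A Liouville theorem for linear equations}

For a function $f$ we set
\[
E[f]:=\sum_{j=0}^m|x|^{2j-2m}|\nabla^jf|^2 .
\]
By the Leibniz rule, for every real $s$,
\begin{equation}\label{leib}
E\big[|x|^{s}f\big]\le C|x|^{2s}E[f].
\end{equation}

In this section and the next one, $n>2m$. Let $\D$ be the Hilbert space of all $f\in H^m_{loc}(\R^n\setminus\{0\})$ with $\int E[f]<\infty$. It contains $C_c^\infty(\R^n)$. Cutting off near $0$ and $\infty$ and mollifying, we see that $C_c^\infty(\R^n\setminus\{0\})$ is dense in $\D$; in particular $\D$ embeds in $H^m_{loc}(\R^n)$. Hardy's inequalities
\[
\int|x|^{2j-2m}|g|^2\le\frac{4}{(n-2m+2j)^2}\int|x|^{2j+2-2m}|\nabla g|^2,\qquad g\in C_c^\infty(\R^n\setminus\{0\}),
\]
applied to the components of $\nabla^jf$ for $0\le j<m$, give
\begin{equation}\label{hardy}
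\int E[f]\le C\|f\|^2\quad\hbox{for all }f\in\D .
\end{equation}
We may therefore take $\|\cdot\|$ as the norm of $\D$. Finally, let
\[
\Lambda(s):=\prod_{j=0}^{m-1}\Big(1-\frac{s^2}{a_j^2}\Big),\qquad 0\le s<a_0 .
\]

\begin{theorem}\label{Tlin}
Let $0\le s<a_0$ and $0<\kappa<\Lambda(s)$. Suppose that $0\le W\in L^\infty_{loc}(\R^n)$ satisfies
\begin{equation}\label{form}
\int W|\varphi|^2\le\kappa\|\varphi\|^2\quad\hbox{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}
Let $z\in H^m_{loc}(\R^n)$ be a weak solution of $(-\Delta)^mz=Wz$, of class $C^m$ near the origin, such that
\begin{equation}\label{growth}
\int_{|x|>1}|x|^{-2s}E[z]<\infty .
\end{equation}
Then $z\equiv0$.
\end{theorem}

Note that \eqref{form} extends to all $\varphi\in\D$ by Fatou's lemma. We prove Theorem \ref{Tlin} in Section 3. For a stable solution of \eqref{LE}, the potential $W=|u|^{p-1}$ satisfies \eqref{form} with $\kappa=1/p$. The energy estimate will give \eqref{growth} for every $s$ larger than
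\[
\delta:=\frac{n-2m}{2}-k,\qquad\hbox{where }k:=\frac{2m}{p-1}.
\]
We use this notation in all dimensions; $\delta<0$ holds exactly when $p<p_S$. The following lemma is the only place where the value of $p_c(n)$ is used.

\begin{lemma}\label{Lexp}
If $p_S\le p<p_c(n)$, there is $s\in(\delta,a_0)$ with $1/p<\Lambda(s)$.
\end{lemma}

\begin{proof}
We have $0\le\delta<a_0$, so by continuity it is enough to show that $p\Lambda(\delta)>1$. Since $a_j-\delta=k+2j$, we can write $p$ as a telescoping product,
\[
p=\frac{k+2m}{k}=\prod_{j=0}^{m-1}\frac{a_j-\delta+2}{a_j-\delta}.
\]
Therefore
\[
p\Lambda(\delta)=\prod_{j=0}^{m-1}\frac{(a_j-\delta+2)(a_j+\delta)}{a_j^2}=\frac{G(\delta-1)}{G(d)} .
\]
By \eqref{pc}, $p<p_c(n)$ means $k>a_0-1-d$, that is, $\delta-1<d$. Also $\delta-1\ge-1>-d$. Hence $G(\delta-1)>G(d)$.
\end{proof}

\section{The weighted inequality and the proof of Theorem \ref{Tlin}}

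In this section functions are complex valued and $0\le s<a_0$. The form
\[
B_s(f,\psi):=\int\nabla^m\big(|x|^sf\big)\cdot\nabla^m\big(|x|^{-s}\overline\psi\big)
\]
is continuous on $\D\times\D$, by \eqref{leib} and \eqref{hardy}. We first diagonalize it, and then bound it from below.

\subsection{The representation of $B_s$}

Let $r=|x|=e^t$ and $\theta=x/r$. Let $Y$ run through a real orthonormal basis of $L^2(S^{n-1})$ made of spherical harmonics, and let $\ell$ be the degree of $Y$. From $-\Delta_\theta Y=\ell(\ell+n-2)Y$ we get, for real $b$,
\[
-\Delta\big(r^{-b}g(t)Y\big)=r^{-b-2}\big[(\ell+b-\partial_t)(\ell+n-2-b+\partial_t)g\big]Y .
\]
Apply this with $b=a_0,\dots,a_{m-1}$ in turn. As $n-2-a_j=a_{m-1-j}$, we obtain
\begin{equation}\label{polar}
(-\Delta)^m\big(r^{-a_0}gY\big)=r^{a_0-n}\big[P_\ell(\partial_t)g\big]Y,\qquad
P_\ell(\lambda):=\prod_{j=0}^{m-1}\big((a_j+\ell)^2-\lambda^2\big).
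\end{equation}
Expand $f,\psi\in C_c^\infty(\R^n\setminus\{0\})$ in the form $f=r^{-a_0}\sum_Yf_Y(t)Y(\theta)$, and denote by a hat the unitary Fourier transform in $t$. We have $dx=r^n\,dt\,d\theta$ and $e^{-st}P_\ell(\partial_t)e^{st}=P_\ell(s+\partial_t)$. So \eqref{polar} and Plancherel's theorem give
\begin{equation}\label{diag}
B_s(f,\psi)=\sum_Y\int_\R P_\ell(s+i\xi)\,\widehat f_Y\,\overline{\widehat\psi_Y}\,d\xi,
\qquad
\|f\|^2=\sum_Y\int_\R P_\ell(i\xi)\,|\widehat f_Y|^2\,d\xi ,
\end{equation}
the second formula being the case $s=0$, $\psi=f$ of the first. Thus $f\mapsto(\widehat f_Y)_Y$ extends to an isometry from $\D$ to $\bigoplus_YL^2\big(\R,P_\ell(i\xi)d\xi\big)$. This isometry is onto, because each $P_\ell(i\xi)$ is comparable to $(1+\xi^2)^m$ and $C_c^\infty(\R)$ is dense in $H^m(\R)$.

\subsection{The lower bound for $B_s$}

\begin{lemma}\label{Lkey}
For every $w\in\D$ there is $\psi\in\D$ such that
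\[
\|\psi\|=\|w\|\quad\hbox{and}\quad B_s(w,\psi)\ge\Lambda(s)\|w\|^2 .
\]
\end{lemma}

\begin{proof}
Let $A=a_j+\ell$. A complex number has modulus at least its real part, so
\[
2(A^2+\xi^2)\ \ge\ \big|A^2-(s+i\xi)^2\big|\ \ge\ A^2+\xi^2-s^2\ \ge\ \Big(1-\frac{s^2}{a_j^2}\Big)(A^2+\xi^2).
\]
Taking the product over $j$, we find
\begin{equation}\label{symbol}
2^mP_\ell(i\xi)\ \ge\ |P_\ell(s+i\xi)|\ \ge\ \Lambda(s)P_\ell(i\xi).
\end{equation}
By the first of these inequalities, \eqref{diag} extends by continuity to all $f,\psi\in\D$. Define $\psi\in\D$ by
\[
\widehat\psi_Y:=\frac{P_\ell(s+i\xi)}{|P_\ell(s+i\xi)|}\,\widehat w_Y .
\]
Then $\|\psi\|=\|w\|$ and $B_s(w,\psi)=\sum_Y\int_\R|P_\ell(s+i\xi)|\,|\widehat w_Y|^2d\xi$. The second inequality in \eqref{symbol} finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Tlin}.}
Let $w=|x|^{-s}z$. By \eqref{leib} and \eqref{growth}, $E[w]$ is integrable away from the origin. Near the origin $E[w]\le C|x|^{-2s-2m}$, and $2s+2m<n$. Hence $w\in\D$. Testing the equation of $z$ with $|x|^{-s}\overline\psi$, we get
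\[
B_s(w,\psi)=\int Ww\overline\psi
\]
for $\psi\in C_c^\infty(\R^n\setminus\{0\})$. By the Cauchy-Schwarz inequality and \eqref{form}, the right side has modulus at most $\kappa\|w\|\|\psi\|$ for every $\psi\in\D$. So the identity extends to $\D$, and the function $\psi$ of Lemma \ref{Lkey} gives
\[
\Lambda(s)\|w\|^2\le\kappa\|w\|^2 .
\]
Since $\kappa<\Lambda(s)$, we conclude that $w=0$.\hfill$\Box$

\begin{remark}
The obvious choice $\psi=w$ would require a lower bound for the real part of $P_\ell(s+i\xi)$, which is not the product of the real parts of its factors. Our choice of $\psi$ replaces the real part by the modulus, which is multiplicative. This is why the order of the equation does not matter.
\end{remark}

\section{Energy estimates and the proof of Theorem \ref{T1}}

From now on $n\ge1$ is arbitrary and functions are real valued.

\subsection{Energy estimates}

\begin{lemma}\label{Len}
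Let $u$ be a solution of \eqref{LE} which is stable in $\Omega$, and let $K\subset\Omega$ be compact. Then
\[
\int_K\Big(|u|^{p+1}+\sum_{j=0}^m|\nabla^ju|^2\Big)\le C(n,m,p,K,\Omega).
\]
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $K$, and an integer $N$ with $(N-m)(p+1)\ge2N$. Put
\[
F:=\int\eta^{2N}|u|^{p+1},\qquad e_j:=\big\|\eta^{N-m+j}\nabla^ju\big\|_{L^2},\qquad S:=e_0+\dots+e_{m-1}.
\]
We test \eqref{LE} with $\eta^{2N}u$ and \eqref{stab} with $\eta^Nu$. By the Leibniz rule,
\[
e_m^2-Ce_mS\le F,\qquad pF\le(e_m+CS)^2 .
\]
Since $p>1$, it follows that $e_m\le CS$ and $F\le CS^2$. We may thus assume $S>0$. For $1\le j<m$, one integration by parts in $\int\eta^{2(N-m+j)}\nabla^ju\cdot\nabla^ju$ yields
\[
e_j^2\le Ce_{j-1}(e_j+e_{j+1})\le Ce_{j-1}S .
\]
By induction, $e_j/S\le C(e_0/S)^{2^{-j}}\le C(e_0/S)^{2^{-m}}$ for $0\le j<m$. The left sides add up to $1$, so $S\le Ce_0$. H\"older's inequality and the choice of $N$ now give
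\[
F+e_m^2+S^2\le Ce_0^2\le CF^{\frac2{p+1}} .
\]
Hence $F\le C$, and then $e_m+S\le C$.
\end{proof}

For $R>0$, the function $u^R(x):=R^ku(Rx)$ again solves \eqref{LE}, and it is stable in $\Omega$ if $u$ is stable in $R\Omega$. A change of variables gives
\begin{equation}\label{scale}
\int_{RK}|u|^{p+1}=R^{2\delta}\int_K|u^R|^{p+1},\qquad \int_{RK}E[u]=R^{2\delta}\int_KE[u^R].
\end{equation}

\begin{corollary}\label{Cen}
If a solution $u$ of \eqref{LE} is stable outside a compact set, then
\[
\int_{|x|>1}|x|^{-2s}\big(E[u]+|u|^{p+1}\big)<\infty\quad\hbox{for every }s>\delta .
\]
\end{corollary}

\begin{proof}
For large $R$, apply Lemma \ref{Len} to $u^R$ with $\Omega=\{|x|>1\}$ and $K=\{2\le|x|\le4\}$. By \eqref{scale}, the integral over $RK$ is at most $CR^{2\delta-2s}$. Now sum over dyadic values of $R$.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}

If $p<p_S$, apply Lemma \ref{Len} to $u^R$ with $\Omega=\R^n$ and $K=\{|x|\le1\}$. By \eqref{scale}, $\int_{|x|\le R}|u|^{p+1}\le CR^{2\delta}$, which tends to $0$ as $R\to\infty$. Hence $u\equiv0$.

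If $p_S\le p<p_c(n)$, take $s$ from Lemma \ref{Lexp}. By Corollary \ref{Cen}, Theorem \ref{Tlin} applies with $z=u$, $W=|u|^{p-1}$ and $\kappa=1/p$. Hence $u\equiv0$.\hfill$\Box$

\section{Finite Morse index solutions}

Throughout this section, $1<p<p_c(n)$ and $u$ is a solution of \eqref{LE} which is stable outside a compact set. This covers the three cases of Theorem \ref{T2}.

\subsection{Finiteness of the energy}

\begin{lemma}\label{Lfin}
We have $\int_{|x|>1}\big(E[u]+|u|^{p+1}\big)<\infty$.
\end{lemma}

\begin{proof}
For $p<p_S$ this is Corollary \ref{Cen} with $s=0$. Let $p\ge p_S$. Take $s$ from Lemma \ref{Lexp} and fix $\kappa$ with $1/p<\kappa<\Lambda(s)$. Note that $s>0$ and $\kappa<1$.

We first remove the part of the potential where stability may fail. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $L\geq1$ put
\[
\eta(x):=\chi\big(L^{-1}\log|x|\big),\qquad W:=\eta^2|u|^{p-1}.
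\]
Then $|\nabla^j\eta|\le CL^{-1}|x|^{-j}$ for $1\le j\le m$. If $L$ is large enough, \eqref{stab} and \eqref{hardy} give, for all $\varphi\in C_c^\infty(\R^n)$,
\[
\int W\varphi^2\le\frac1p\|\eta\varphi\|^2\le\frac1p\Big(1+\frac CL\Big)^2\|\varphi\|^2\le\kappa\|\varphi\|^2 .
\]
We fix such an $L$, so that \eqref{form} holds.

The function $h:=(-\Delta)^mu-Wu=(1-\eta^2)|u|^{p-1}u$ is continuous and has compact support, so it defines a bounded functional on $\D$. Since $\kappa<1$, the form $\int(\nabla^mv\cdot\nabla^m\varphi-Wv\varphi)$ is an equivalent scalar product on $\D$. By the Riesz representation theorem there is $v\in\D$ with
\[
(-\Delta)^mv-Wv=h\quad\hbox{weakly in }\R^n .
\]
Then $z:=u-v$ is a weak solution of $(-\Delta)^mz=Wz$. Near the origin $W=0$, so $z$ is polyharmonic and hence smooth there. It satisfies \eqref{growth}, by Corollary \ref{Cen} and because $v\in\D$. Theorem \ref{Tlin} gives $z\equiv0$. Thus $u\in\D$, and $\int\eta^2|u|^{p+1}=\int Wu^2\le\kappa\|u\|^2<\infty$.
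\end{proof}

\subsection{The proof of Theorem \ref{T2}}

Let $\zeta_R(x)=\zeta(x/R)$, where $\zeta$ is smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Let $f$ be either $u$ or $x\cdot\nabla u$. In both cases the Leibniz rule gives
\begin{equation}\label{comm}
\int\big|\nabla^m(\zeta_Rf)-\zeta_R\nabla^mf\big|^2\le C\int_{R\le|x|\le2R}E[u],
\end{equation}
and the right side tends to $0$ as $R\to\infty$ by Lemma \ref{Lfin}. The same lemma shows that $|\nabla^mu|^2$ and $|u|^{p+1}$ are integrable. Testing \eqref{LE} with $\zeta_Rf$, we therefore obtain
\[
\int\zeta_R\,\nabla^mu\cdot\nabla^mf=\int\zeta_R\,|u|^{p-1}uf+o(1).
\]
The choice $f=u$ gives
\begin{equation}\label{nehari}
\int|\nabla^mu|^2=\int|u|^{p+1}<\infty .
\end{equation}
For $f=x\cdot\nabla u$ we have
\[
\nabla^mu\cdot\nabla^mf=m|\nabla^mu|^2+\frac12\,x\cdot\nabla|\nabla^mu|^2,\qquad
|u|^{p-1}uf=\frac{x\cdot\nabla|u|^{p+1}}{p+1}.
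\]
Since $\int\zeta_R\,x\cdot\nabla g\to-n\int g$ for every $g\in C^1\cap L^1$, we arrive at the Pohozaev identity
\begin{equation}\label{poho}
\frac{n-2m}{2}\int|\nabla^mu|^2=\frac n{p+1}\int|u|^{p+1}.
\end{equation}
If $p\ne p_S$, then $\frac{n-2m}2\neq\frac n{p+1}$, and \eqref{nehari}, \eqref{poho} force $u\equiv0$. This proves (1) and (2).

The first assertion of (3) is \eqref{nehari}. If $m=3$, then $\int|\nabla\Delta(\zeta_Ru)|^2=\int|\nabla^3(\zeta_Ru)|^2$, and $\nabla^3(\zeta_Ru)\to\nabla^3u$ in $L^2$ by \eqref{comm}. Hence $\int|\nabla\Delta u|^2=\int|\nabla^3u|^2$.\hfill$\Box$

\section{Appendix: The explicit form of $p_c(n)$ for $m=3$}

The only purpose of this appendix is to match \eqref{pc} with the formula printed in \cite{LWZ}. Let $m=3$ and $n\ge7$, and put
\[
M:=(a_0a_1a_2)^2=\frac{(n-6)^2(n^2-4)^2}{64}.
\]
The condition $a_0\le1+d$ is equivalent to $G(a_0-1)\ge M$. Since $G(a_0-1)=48(n-6)(n-4)(n-2)$, it reads
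\[
\frac{n-6}{n-4}\,(n-2)(n+2)^2\le3072 .
\]
The left side increases with $n$. It equals $2457.6$ at $n=14$ and $33813/11>3072$ at $n=15$. So $p_c(n)=\infty$ for $n\le14$, and $p_c(n)=\frac{n+4-2d}{n-8-2d}$ for $n\ge15$.

Let $n\ge15$. In the unknown $X=\frac{n^2}4+\frac83-d^2$, equation \eqref{defd} becomes
\[
X^3-3bX=q,\qquad b:=\frac49(3n^2+4),\qquad q:=M-\frac{32}3n^2+\frac{128}{27}.
\]
Here $M\ge n^6/256>13n^3$, so $q>12n^3>2b^{3/2}$. The cubic thus has a single real root, and by Cardano's formula it is $X=\alpha+b/\alpha$, where $\alpha^3=\frac q2-\big(\frac{q^2}4-b^3\big)^{1/2}$. Set
\[
d_0:=24\alpha,\qquad d_1:=-6912\,q,\qquad d_2:=\frac{d_1^2-256^3(3n^2+4)^3}{36^2}.
\]
Then $d_0=-(d_1+36\sqrt{d_2})^{1/3}$ and
\[
d=\frac16\Big(9n^2+96-\frac{1536+1152n^2}{d_0}-\frac32d_0\Big)^{1/2}.
\]
Expanding, we find
\begin{align*}
d_1={}&-108n^6+1296n^5-3024n^4-10368n^3+103104n^2+20736n-94976,\\
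d_2={}&9n^{12}-216n^{11}+1800n^{10}-4320n^9-30864n^8+251136n^7-690432n^6\\
&-1936384n^5+6915840n^4+4818944n^3-16644096n^2-3039232n+6131712 .
\end{align*}
These are the expressions by which $d(n)$ is defined in \cite{LWZ}.

\end{document}
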